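\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{Indiscernible arrays in every dimension and rational functions with an algebraic constraint}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levi showed that, in a stable theory, a 3-dimensional indiscernible array with rank function $m_1+m_2+m_3-2$ has one of three forms. We classify the $n$-dimensional arrays with rank function $m_1+\dots+m_n-n+1$ for every $n$: there are three families and one exception, the cross-ratio. The proof rests on a general theorem, that a dissociated array with rank function $\sum\lambda_tm_t-d$ consists of invariants of a definable group of rank $d$. We also describe the arrays whose unit cube has the next possible rank, $n+2$. As applications we determine all rational functions of three variables with an algebraic constraint, and settle Levi's problem on 2-decomposed polynomials.
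\end{abstract}

\section{Introduction}

\subsubsection*{Rational functions with an algebraic constraint}

Fix an algebraically closed field $k$ of characteristic zero. Call $P\in k(x_1,\dots,x_n)$, $n\ge2$, \emph{non-degenerate} if it depends on every variable. Giving two values to each variable produces $2^n$ values of $P$. Let $A_P\subset k^{2^n}$ be the set of these tuples. If $\dim A_P<2n$, one says that $P$ has an \emph{algebraic constraint}.

For $n=2$, a polynomial with a constraint is additive or multiplicative (Tao \cite[Theorem 41]{Tao}), and Hrushovski extended this to rational functions (see \cite[Section 1]{Levi}). For $n=3$, Levi \cite[Theorem 6.2]{Levi} showed that if $\dim A_P=4$, then $P$ comes from a one-dimensional group, from $x(y+z)^e$, or from $(x+y)/(y+z)$. Our first application covers every $n$, and gives an exact formula for $P$.

\begin{thm}\label{A}
Every non-degenerate $P\in k(x_1,\dots,x_n)$ satisfies $\dim A_P\ge n+1$. Equality holds if and only if $P=Q(R(r_1(x_1),\dots,r_n(x_n)))$, where $Q,r_1,\dots,r_n$ are rational functions of one variable and $R$ is one of the following:
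\begin{enumerate}
\item $x_1+\dots+x_n$.
\item $\prod_{j=1}^l\big(\sum_{t\in S_j}x_t\big)^{e_j}$, for a partition $S_1,\dots,S_l$ of $\{1,\dots,n\}$ with $l\ge2$ and non-zero integers $e_j$.
\item $\sum p_tx_t\big/\sum q_tx_t$, where the points $[p_t:q_t]\in\PP^1(k)$ take at least three values.
\item The cross-ratio $\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}$, with $n=4$.
\end{enumerate}
If $P$ is a polynomial, only (1) and (2) occur, and one may take $Q$ and the $r_t$ to be polynomials and the $e_j$ to be positive.
\end{thm}

In three variables a constraint also allows $\dim A_P=5$. Theorem 1.1 of \cite{Levi} is worded for all functions with a constraint, but its proof assumes dimension 4. That assumption is needed, as $x^3+xy+x^2z$ shows (see Proposition \ref{grid}). The complete list is as follows.

\begin{thm}\label{B}
A non-degenerate $P\in k(x,y,z)$ has an algebraic constraint if and only if, after permuting the variables, there are algebraic functions $u,p,q,r$ of $x$, $v$ of $y$, $w$ of $z$ and $g$ of $(x,y)$, such that $P$ is algebraic over one of the following fields:
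\begin{enumerate}
\item $k(g*w)$.
\item $k(x,\ v*w)$.
\item $k(u*v,\ u*w)$.
\item $k\big((v+p)^a(w+q)^b\big)$.
\item $k(p^av+p^bw+q)$.
\item $k\Big(\dfrac{pvw+q(v+w)+r}{v-w}\Big)$, where $q^2-pr$ is constant.
\end{enumerate}
In (1)--(3) the functions $g,u,v,w$ take values in a connected one-dimensional algebraic group $(G,*)$. In (4) and (5), $a$ and $b$ are non-zero integers.
\end{thm}

\subsubsection*{Indiscernible arrays}

The values of $P$ on an infinite generic grid form an indiscernible array, and both theorems come from results on such arrays in arbitrary stable theories. Hrushovski and Zilber \cite[6.3]{HZ} obtained a definable group action from a 2-dimensional array with rank function $\lambda m_1+m_2-\lambda$. They asked about 3-dimensional arrays with rank function $m_1+m_2+m_3-2$ \cite[6.5]{HZ}, and Levi \cite[Theorem 2.5]{Levi} classified these.

We solve the problem in every dimension (Theorem \ref{main}), construct a symmetry group for every linear rank function (Theorem \ref{sym}), and treat the case where the rank of the unit cube is larger by one (Theorem \ref{next}). Extracting a group configuration from an array is the idea of \cite{HZ}. Here it is applied to diagonal blocks, which gives one group acting in all directions at once.

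Related results in higher arity, such as those of Raz and Shem-Tov \cite{RS} and the abelian configuration theorem of Chernikov, Peterzil and Starchenko \cite{CPS}, characterize only what we call the group form. For smooth functions on a product of two manifolds, the link between relations on grids and group symmetry appears in work of Mikhailichenko \cite{Mik}.

\section{Preliminaries}

We work with imaginaries in a monster model of a stable theory $T$, with $\acl(\emptyset)$ named. Morley rank is written $\RM$ and independence $\downarrow$. We write $a\sim_Mb$ for $\acl(Ma)=\acl(Mb)$, and omit $M$ when working over it.

\begin{defn}
Let $n\ge2$.
\begin{enumerate}
\item An \emph{$n$-indiscernible array} is a family $F=(f_\bi)_{\bi\in\N^n}$ of elements of Morley rank 1 whose type is unchanged when a strictly increasing map is applied to any one index.
\item A \emph{box} is a finite product $J=J_1\times\dots\times J_n$, and $F_J=(f_\bi)_{\bi\in J}$. The \emph{rank function} is $\alpha_F(m_1,\dots,m_n)=\RM(F_J)$, where $m_t=|J_t|$ are the \emph{sides} of $J$.
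\item A \emph{cube} is an $F_J$ with all sides 2. A \emph{face} has two sides 2 and the others 1. A \emph{slice} in direction $t$ is obtained by fixing the $t$-th index, and a \emph{line} in direction $t$ by fixing all the others.
\item $F$ is \emph{non-degenerate} if the entries of each line are independent. It is \emph{tight} if $\alpha_F=\sum m_t-n+1$. It is \emph{dissociated} if $F_{I^n}\downarrow F_{I'^n}$ for all disjoint finite $I,I'\subset\N$.
\end{enumerate}
\end{defn}

By stability, the type of $F$ is unchanged by arbitrary permutations of each index. By compactness we may enlarge the index set. All entries lie in one $\emptyset$-definable strongly minimal set, which is stably embedded. Passing to its induced structure, \emph{we assume that $T$ is strongly minimal}. Thus Morley rank is finite, additive and definable, also for imaginaries, and type-definable groups are definable.

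We use two theorems of Hrushovski.

\begin{fact}[{Group configuration, \cite[5.4.5 and 5.4.9]{Pillay}}]\label{conf}
Let $M$ be a $|T|^+$-saturated model, and attach tuples $c_{pq}$ to the edges of the complete graph on $\{0,1,2,3\}$. Suppose that, over $M$, each edge of a triangle is algebraic over the other two, and any three edges not forming a triangle are independent. Then there is a connected $M$-definable group with independent generics $g,h$ such that $g\sim_Mc_{01}$, $h\sim_Mc_{12}$ and $hg\sim_Mc_{02}$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.27]{Poizat}}]\label{act}
A faithful transitive definable action of a connected group on a strongly minimal set is definably isomorphic to the regular action of a strongly minimal abelian group, to the action of the affine group $K\rtimes K^\times$ on $K$, or to that of $\PGL_2(K)$ on $\PP^1(K)$. Here $K$ is a strongly minimal, algebraically closed, definable field.
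\end{fact}

If $G$ acts on $X$, definably over $M$, we write $o(a)$ for the code of the orbit $Ga$. Computing the rank of a generic point of this orbit gives
\begin{equation}\label{orb}
\RM(o(a)/M)\le\RM(X)-\RM(Ga).
\end{equation}
If $a$ is generic in $X$, then equality holds and $a$ is generic in its orbit.

\begin{defn}
A \emph{form} in $n$ variables is one of the following functions $R$. All groups $A$ and fields $K,K_j$ are definable and strongly minimal.
\begin{enumerate}
\item The \emph{group form}: $x_1*\dots*x_n$ in a group $(A,*)$.
\item The \emph{field form}: $\theta_1(\sum_{t\in S_1}x_t)*\dots*\theta_l(\sum_{t\in S_l}x_t)$. Here $S_1,\dots,S_l$ partition $\{1,\dots,n\}$ with $1<l<n$, we have $x_t\in K_j$ for $t\in S_j$, and $\theta_j:K_j^\times\to A$ is a definable surjective homomorphism.
\item The \emph{twisted form}: $\sum p_tx_t/\sum q_tx_t$ in a field $K$, where the \emph{slopes} $[p_t:q_t]\in\PP^1(K)$ take at least three values.
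\item The \emph{cross-ratio form}: the cross-ratio on $\PP^1(K)$, with $n=4$.
\end{enumerate}
We say that $F$ \emph{has the form} $R$ if $R$ is defined over a model $M\downarrow F$, and there are elements $a^t_i$, generic and independent over $M$, with $f_\bi\sim_MR(a_\bi)$ for all $\bi$.
\end{defn}

Here and below $a_\bi=(a^1_{i_1},\dots,a^n_{i_n})$ and $a_J=(a^t_i:t\le n,\ i\in J_t)$. For $n=3$ these are Levi's three forms, after a change of coordinates; in the field form one lifts all factors through a single $\theta_j$. Our main theorem is the following.

\begin{thm}\label{main}
An $n$-indiscernible array has rank function $m_1+\dots+m_n-n+1$ if and only if it has the group form, the field form, the twisted form or the cross-ratio form. The four cases are mutually exclusive.
\end{thm}

It will follow from a result on all rank functions of the shape
\begin{equation}\label{lin}
\alpha_F(m_1,\dots,m_n)=\lambda_1m_1+\dots+\lambda_nm_n-d\qquad\text{whenever all }m_t\ge N.
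\end{equation}

\begin{thm}\label{sym}
Let $F$ be dissociated and satisfy \eqref{lin}. There are a model $M\downarrow F$, a connected $M$-definable group $G$ of rank $d$, $M$-definable $G$-sets $X_t$ and elements $a^t_i\in X_t$ such that, over $M$:
\begin{enumerate}
\item The $a^t_i$ are independent, $\RM(a^t_i)=\lambda_t$, and the array of tuples $(f_\bi,a_\bi)$ is indiscernible.
\item For every box $J$, the tuple $a_J$ is generic in its orbit and $F_J\subset\acl(o(a_J))$.
\item If all sides of $J$ are at least $N$, this orbit has rank $d$ and $F_J\sim o(a_J)$.
\end{enumerate}
\end{thm}

Dissociation can be arranged by naming parameters (Lemma \ref{diss}). A non-degenerate array is tight exactly when its cubes have rank $n+1$ (Lemma \ref{basic}), and the next case is the following.

\begin{thm}\label{next}
Let $n\ge3$ and let $F$ be non-degenerate, with cubes of rank $n+2$. After permuting the directions, one of the following holds, in cases (2) and (3) over a model $M\downarrow F$.
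\begin{enumerate}
\item $\alpha_F=\sum m_t-(n-2)$ whenever all $m_t\ge2$.
\item $f_\bi\sim R(g_{i_1i_2},a^3_{i_3},\dots,a^n_{i_n})$, for a form $R$ in $n-1$ variables and some elements $g_{ij}$.
\item $f_\bi$ is interalgebraic with the code of the $A$-orbit of $h_{i_1}\cdot(a^2_{i_2},\dots,a^n_{i_n})$. Here the $h_i$ lie in a connected definable group $H$ of rank $n$, which acts transitively on strongly minimal sets $X_2,\dots,X_n$ and faithfully on their product, and $A<H$ is definable, connected and of rank $n-2$.
\end{enumerate}
The $a^t_i$ are generic and independent over $M$ together with any one $g_{ij}$, respectively $h_i$.
\end{thm}

\section{The four forms}

We begin with a version of \cite[Lemma 3.1]{Levi} for all $n$. The \emph{axes} of a box are its entries on the $n$ lines through a chosen corner.

\begin{lem}\label{basic}
Let $F$ be non-degenerate.
\begin{enumerate}
\item An entry of a slice is not algebraic over the entries outside that slice.
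\item The axes of a box are independent, so $\alpha_F\ge\sum m_t-n+1$.
\item $F$ is tight iff its cubes have rank $n+1$, iff all its faces have rank 3. In that case $F$ is dissociated.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose the entry were algebraic over a finite set $E$ outside the slice. By indiscernibility, infinitely many entries of a line would then lie in $\acl(E)$, which is impossible.

(2) List the corner first. Each later entry has an index not used before in its direction, so (1) applies.

(3) If a cube has rank $n+1$, it is algebraic over its axes. A face of rank 4, together with one more entry in each remaining direction, would have rank $n+2$. So all faces have rank 3. If all faces have rank 3, each vertex of a face is algebraic over the other three. By induction on the number of indices that differ from those of the corner, every box is then algebraic over its axes, so $F$ is tight. Finally, by (1) the axes of $F_{I^n}$ stay independent over $F_{I'^n}$ when $I\cap I'=\emptyset$.
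\end{proof}

\begin{lem}\label{forms}
An array that has one of the four forms is tight, and has none of the other three.
\end{lem}
\begin{proof}
Such an array is clearly non-degenerate. Each form is invariant under a group of rank $n-1$ in which a generic point has trivial stabilizer. These groups are, respectively:
\begin{itemize}
\item the translations by $(g_t)$ with $g_1*\dots*g_n=1$;
\item the maps $x_t\mapsto c_jx_t+v_t$ for $t\in S_j$, with $\sum_{t\in S_j}v_t=0$ and $\theta_1(c_1)*\dots*\theta_l(c_l)=1$;
\item the maps $x_t\mapsto cx_t+v_t$ with $\sum p_tv_t=\sum q_tv_t=0$;
\item $\PGL_2(K)$, acting diagonally.
\end{itemize}
Hence $F_J\subset\acl(M,o(a_J))$, and \eqref{orb} gives $\alpha_F\le\sum m_t-n+1$.

To separate the forms we use a variant of the frames of \cite[Lemma 3.5]{Levi}. Let $\rho_t$ be the rank of a line in direction $t$ over a parallel line that differs from it in all the other indices. Up to interalgebraicity, the two lines are $(\mu a^t_i)_i$ and $(\mu'a^t_i)_i$, where the transformations $\mu,\mu'$ depend on the other coordinates. So $\rho_t=\RM(\mu'\mu^{-1}/M)$.

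In the group form all $\rho_t=1$. In the field form $\rho_t=1$ if $t$ is alone in its part, and $\rho_t=2$ otherwise. In the twisted form $\mu$ is a generic M\"obius map sending $\infty$ to $[p_t:q_t]$, so $\rho_t=2$. For the cross-ratio $\rho_t=3$. It remains to separate the field and twisted forms. Fix all but three indices. In the field form the resulting array always has some $\rho_t=1$. In the twisted form, three directions with distinct slopes give $\rho_t=2$ in each of them.
\end{proof}

\section{Indiscernible arrays generated by definable groups}

Assume \eqref{lin}. Let $I$ be a box with all sides $N$. For $i\notin I_t$, let $b^t_i(I)$ be the tuple of entries whose $t$-th index is $i$ and whose $s$-th index lies in $I_s$ for all $s\ne t$. These tuples serve as coordinates relative to $I$.

\begin{lem}\label{coord}
\begin{enumerate}
\item If $E\supset F_I$ is a set of entries, none with $t$-th index $i$, then $\RM(b^t_i(I)/E)=\lambda_t$.
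\item For every box $J\supset I$, the tuple $F_J$ is algebraic over $F_I$ and the $b^t_i(I)$ with $i\in J_t\setminus I_t$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $E$ finite. By \eqref{lin}, for fixed $t$ the tuples $b^t_j(I)$ are independent over $F_I$, each of rank $\lambda_t$. So all but finitely many have rank $\lambda_t$ over $E$. All but finitely many also have the same type over $E$ as $b^t_i(I)$, which proves (1). By (1), the tuples in (2) have total rank $\sum\lambda_t(|J_t|-N)$ over $F_I$, and this equals $\RM(F_J/F_I)$.
\end{proof}

\begin{lem}\label{diss}
Let $F$ be non-degenerate and satisfy \eqref{lin}. Over a suitable set $E$, it is non-degenerate, dissociated, and satisfies \eqref{lin} with $d$ replaced by some $d'\ge d$. If $d'=d$, then $F$ is dissociated over $\emptyset$.
\end{lem}
\begin{proof}
Add a disjoint copy $\N'$ of $\N$ to the index set, and let $E$ consist of the entries with all indices in $\N'$. Non-degeneracy over $E$ follows from Lemma \ref{basic}(1). For disjoint $I,I'\subset\N$, the type $\tp(F_{I^n}/EF_{I'^n})$ is finitely satisfiable in $E$, which gives dissociation. Lemma \ref{coord} gives the rank function. If $d'=d$, then $F\downarrow E$.
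\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
\emph{The group.} Add four disjoint sets $\Omega_0,\dots,\Omega_3$ of size $N$ to the index set. Put
\[
B=(F_{\Omega_p^n})_{p\le3},\qquad c_{pq}=F_{(\Omega_p\cup\Omega_q)^n},\qquad C=F_{(\Omega_0\cup\dots\cup\Omega_3)^n}.
\]
With $\Lambda=N\sum\lambda_t$, dissociation gives
\[
\RM(c_{pq}/B)=(2\Lambda-d)-2(\Lambda-d)=d,\qquad \RM(C/B)=(4\Lambda-d)-4(\Lambda-d)=3d.
\]
Lemma \ref{coord}(2) for the box $\Omega_q^n$ shows that $c_{pr}\subset\acl(c_{pq},c_{qr})$, and that $C$ is algebraic over the six edges $c_{pq}$. So $C$ is algebraic over any three edges that do not form a triangle, and these are therefore independent over $B$.

Take a $|T|^+$-saturated model $M\supset B$ that is independent from the enlarged array over $B$. Since $F\downarrow B$, we have $F\downarrow M$. From now on we work over $M$. Fact \ref{conf} gives a connected group $G$ of rank $d$ and independent generics $g,h$ with $g\sim c_{01}$, $h\sim c_{12}$ and $hg\sim c_{02}$.

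\emph{The actions.} For $i\in\N$ put $b^t_i(p)=b^t_i(\Omega_p^n)$. By Lemma \ref{coord}(1), for fixed $p$ these tuples have rank $\lambda_t$, and they form an independent family together with $C$. By Lemma \ref{coord}(2), $b^t_i(p)$ and $b^t_i(q)$ are interalgebraic over $c_{pq}$.

Fix $t$ and $i$, and write $b(p)$ for $b^t_i(p)$. Let $Y$ be the sort of $b(2)$, and let $G$ act on $G\times Y$ by $\gamma\cdot(x,y)=(x\gamma^{-1},y)$. Put $E=\acl(g,b(0))=\acl(g,b(1))$, and consider the stationary types
\[
\pi=\tp(hg,b(2)/E),\qquad g\cdot\pi=\tp(h,b(2)/E).
\]
Both have rank $d$. The first pair has rank $d$ already over $b(0)$, and the second over $b(1)$.

Choose a set $Z\in\pi$ of rank $d$ and degree 1. It belongs to an $M$-definable family of subsets of $G\times Y$, which we may close under the action of $G$. Let $X_t$ be the quotient of this family by the definable equivalence relation $\RM(Z'\triangle Z'')<d$. Then $X_t$ is a definable $G$-set. The class $a=a^t_i$ of $Z$ is a canonical base of $\pi$, and $ga$ is a canonical base of $g\cdot\pi$.

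Since $\pi$ does not fork over $b(0)$, we have $a\in\acl(b(0))$. Conversely, $b(0)$ lies in $E\cap\acl(hg,b(2))$, and $(hg,b(2))\downarrow_aE$, so $b(0)\in\acl(a)$. The same argument applies to $g\cdot\pi$. Thus
\[
a^t_i\sim b^t_i(0),\qquad g\,a^t_i\sim b^t_i(1).
\]
Permutations of $\N$ in any one index are elementary over $\acl(C)$, hence over $\acl(MC)$ by stationarity. So one set $X_t$ serves for all $i$, and these permutations permute the $a^t_i$ accordingly. This proves (1).

\emph{The invariants.} Let $J\subset\N^n$ be a box and $o=o(a_J)$. As $g$ is generic over $a_J$, the point $ga_J$ is generic in the orbit over $a_J$. Hence $a_J\downarrow_oga_J$. The two tuples have the same rank, so $a_J$ is also generic in the orbit. By Lemma \ref{coord}(2),
\[
F_J\subset\acl(a_J)\cap\acl(ga_J)=\acl(o).
\]
This proves (2).

Now let $J$ contain a box $I$ with all sides $N$. By Lemma \ref{coord}(2), $c_{01}$ is algebraic over $F_I$ and the $b^t_i(I)$ with $i\in\Omega_0\cup\Omega_1$. All of these lie in the boxes $\prod_t(J_t\cup\Omega_0)$ and $\prod_t(J_t\cup\Omega_1)$, whose entries are algebraic over $a_J$ and $ga_J$ respectively. So $g\in\acl(a_J,ga_J)$, and the orbit has rank $d$. Therefore $\RM(o)=\sum\lambda_t|J_t|-d=\RM(F_J)$, which proves (3).
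\end{proof}

Next we compute the invariant of an action whose generic orbits have codimension one.

\begin{prop}\label{circ}
Let $n\ge2$, and let a connected group $G$ act transitively on strongly minimal sets $X_1,\dots,X_n$, definably over a model $M$. Let $a$ be generic in $\prod X_t$. Suppose that the orbit of $a$, and its projections to any $n-1$ factors, all have rank $n-1$. Then there are a form $R$ over $M$ and elements $u_t\sim_Ma_t$ with $o(a)\sim_MR(u_1,\dots,u_n)$.
\end{prop}
\begin{proof}
Work over $M$. The element $o(a)$ has rank 1 and is independent from any $n-1$ of the $a_t$. This gives:

\smallskip
$(*)$ \emph{If a definable function is constant on $Ga$ and its value is not in $M$, then this value is interalgebraic with $o(a)$, and the function involves all $n$ variables.}
\smallskip

Let $N_t$ be the kernel of the action on $X_t$, and $G_t=G/N_t$. We may assume $\bigcap N_t=1$. Each $G_t$ is described by Fact \ref{act}.

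\emph{Case 1: some $G_s$ is $\PGL_2(K)$.} Let $S=\{t:N_t=N_s\}$. For $t\notin S$ the group $G_t$ is simple or solvable, so $N_t\not\subset N_s$, and $N_t$ maps onto the simple group $G_s$. Taking iterated commutators, we see that $\bigcap_{t\notin S}N_t$ maps onto $G_s$. So $G$ is the product of a subgroup acting only on the coordinates in $S$ and a subgroup acting only on the others. If $S$ were a proper subset, $Ga$ would be the product of two projections of full rank, and would have rank $n$. Thus all $N_t$ are trivial and $G=\PGL_2(K)$.

The stabilizer of a point of $X_t$ is connected, solvable and of rank 2. It lies in the identity component of its Zariski closure, which is solvable, so it is a Borel subgroup. Hence each $X_t$ is isomorphic to $\PP^1(K)$ as a $G$-set. The orbit has rank $\min(n,3)$, so $n=4$. By $(*)$ we obtain the cross-ratio form.

\emph{Case 2: each $G_t$ is abelian or affine.} Let $I$ be the set of affine indices. For $t\notin I$ identify $X_t$ with $G_t$. For $t\in I$ identify $X_t$ with a field $K_t$, and let $\chi_t:G\to K_t^\times$ be the linear part of the action. It is surjective, and extends to a ring homomorphism from $\mathbb Z[G]$ onto $K_t$.

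Partition $I$ into classes according to the kernel of this ring homomorphism. If $s,t$ are in the same class, then $\chi_s(g)\mapsto\chi_t(g)$, $0\mapsto0$ is a definable field isomorphism. So we may assume that each class $S$ has one field $K_S$ and one character $\chi_S$.

The derived group $V=[G,G]$ acts trivially on $X_t$ for $t\notin I$, and by translations for $t\in I$. It is thus a $\mathbb Z[G]$-submodule of $\bigoplus_SK_S^S$. The kernels of different classes are distinct maximal ideals. By the Chinese remainder theorem, $V=\bigoplus_SV_S$, where $V_S$ is a $K_S$-subspace of $K_S^S$. Each $V_S$ is non-zero, since affine groups are not abelian.

On $W_S=K_S^S/V_S$ the group $G$ acts by commuting maps $w\mapsto\chi_S(g)w+\tau(g)$. A map with $\chi_S(g)\ne1$ has a unique fixed point, which is then fixed by all of $G$. After translating the coordinates, $G$ acts on $W_S$ by the scalars $\chi_S(g)$. Moreover $V_S$ contains no coordinate axis, for otherwise $Ga$ would have rank $n$. In particular $W_S\ne0$.

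Suppose that some $\dim W_S\ge2$. The ratio of two independent linear forms on $W_S$ is invariant. By $(*)$ it involves every variable and its value is interalgebraic with $o(a)$. If it has at least three slopes, it is a twisted form. If it has two, a change of the two linear forms and a rescaling of the variables turn it into $\sum_{S_1}x_t/\sum_{S_2}x_t$ for a partition $S_1,S_2$. This is a field form, since $n>\dim W_S\ge2$.

Otherwise each $W_S$ is a line. After rescaling the variables, $V_S$ is the kernel of $L_S=\sum_{t\in S}x_t$. On the invariant set where no $L_S$ vanishes, consider the map
\[
x\mapsto\big((L_S(x))_S,(x_t)_{t\notin I}\big)\in H:=\prod_SK_S^\times\times\prod_{t\notin I}G_t.
\]
Its fibres are the $V$-orbits, and $G$ acts on $H$ through the translations by a definable subgroup $H_0$. So $o(a)$ is interdefinable with the image of $a$ in $A=H/H_0$, and $A$ is connected of rank 1. By $(*)$, the homomorphisms $\theta_S,\theta_t$ from the factors of $H$ to $A$ are non-trivial. They are therefore surjective with finite kernel.

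If $I=\emptyset$, the elements $u_t=\theta_t(a_t)$ give the group form. If not, fix a class $S$. Put $u_t=a_t$ for $t\in I$, and for $t\notin I$ choose $u_t\in K_S^\times$ with $\theta_S(u_t)=\theta_t(a_t)$. This gives a field form, whose parts are the classes and the singletons outside $I$. There are fewer than $n$ parts because $V_S\ne0$, and more than one because otherwise $H_0=H$.
\end{proof}

\section{Main Theorem}

We treat all rank functions $\sum m_t-d$ together.

\begin{thm}\label{alld}
In Theorem \ref{sym}, suppose that all $\lambda_t=1$. Then the orbit of $a_\bi$ has rank $d$. There are $n-d$ expressions, the same for all $\bi$, whose values are together interalgebraic with $o(a_\bi)$ over $M$. Each is either a single coordinate of $a_\bi$, or a form evaluated at elements interalgebraic with some of its coordinates. In particular $f_\bi$ is algebraic over $M$ and these $n-d$ values.
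\end{thm}
\begin{proof}
Work over $M$, and put $\one=(1,\dots,1)$, $a=a_\one$ and $o=o(a)$. The entry $f_\bi$ is not algebraic over $n-1$ of the coordinates of $a_\bi$, for then $\alpha_F$ would be bounded in some $m_t$. By exchange, $a_J\subset\acl(a,F_J)$ for every box $J\ni\one$. For large $J$ we get
\[
d=\RM(a_J/o(a_J))=\RM(a/o(a_J))\le\RM(a/o)\le d.
\]
So the orbit has rank $d$, and $\RM(o)=n-d$. If the orbit of a coordinate $a^t_1$ is infinite, then it has rank 1, is defined over $M$, and is strongly minimal because $G$ is connected.

Choose $d$ coordinates of $a$ that are independent over $o$. Each remaining coordinate lies in a unique minimal dependent set $S$ over $o$ whose other members are among the chosen ones. Since $a$ is generic in its orbit, each subtuple is generic over $o$ in its own orbit. So either $|S|=1$ and $o(a_S)\sim a_S$, or Proposition \ref{circ} applies to $a_S$ and expresses $o(a_S)$ by a form.

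The $n-d$ elements $o(a_S)$ are definable from $o$, and $a$ is algebraic over them and the $d$ chosen coordinates. So they are together interalgebraic with $o$. Finally, for each element $u_t$ given by Proposition \ref{circ}, choose $u^t_i$ with $\tp(a^t_i,u^t_i)=\tp(a^t_1,u_t)$. By stationarity the conclusion holds for every $\bi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A tight array is dissociated, so Theorem \ref{alld} applies with $d=n-1$. It gives one expression, which involves every coordinate by non-degeneracy. Lemma \ref{forms} gives the converse and the exclusiveness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{next}]
By Lemma \ref{basic}, some face has rank 4. Call a direction $t$ \emph{tame} if there is such a face in two directions other than $t$. At most two directions are not tame.

If $t$ is tame, a $t$-slice of a cube has rank at least $n+1$. So the whole cube is algebraic over this slice and any one further entry. Applying this to subcubes gives:

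\smallskip
$(\dagger)$ \emph{Let $t$ be tame. In a box with all sides at least 2, each $t$-slice is algebraic over any other $t$-slice together with any one of its own entries. In particular, increasing $m_t$ by 1 increases the rank by exactly 1.}
\smallskip

If every direction is tame, this gives (1).

\emph{Two directions, say 1 and 2, are not tame.} Then all faces in other pairs of directions have rank 3. Let $E_{ij}$ be the subarray with first indices $i,j$. For fixed $i$ the array $(E_{ij})_j$ is tight. So $E_{ij}$ has rank 1 over any non-empty set of other terms of this sequence, and is algebraic over such a set and $f_{ij\one}$.

The limit type of the sequence therefore does not fork over any single term. Let $Z_i$ be the algebraic closure of its canonical base. Then $Z_i\subset\acl(E_{ij})$ for all $j$, and the $E_{ij}$ all have the same type over $Z_i$, of rank 1. Define $Z'_j$ in the same way from $(E_{ij})_i$.

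If $Z'_2\not\subset Z_2$, then
\[
E_{22}\subset\acl(Z_2,Z'_2)\subset\acl(E_{21},E_{12})\subset\acl(E_{11},f_{12\one},f_{21\one}).
\]
But $E_{11}$ is algebraic over its axes, and those other than $f_{11\one}$ are independent over the face $(f_{ij\one})_{i,j\le2}$. This face would then have rank 3, a contradiction. By symmetry and indiscernibility, all the $Z_i$ and $Z'_j$ equal one set $Z$, and all the $E_{ij}$ have the same type over $Z$.

Apply Theorem \ref{main} to $(E_{1j})_j$. We get $M$, a form $R$, and elements $a^2_j$ and $\ba=(a^t_i)_{t\ge3}$. Since $Z\subset\acl(M,\ba,a^2_2)$, the entry $f_{11\one}$ is not algebraic over $ZM\ba$, so $E_{11}\downarrow_ZM\ba$. Move $M\ba a^2_1$ over $\acl(E_{11})$ to make it independent from $F$ over $E_{11}$. Then $M\downarrow F$ and $M\ba\downarrow_ZF$. Hence each $E_{ij}$ is conjugate to $E_{11}$ over $M\ba$. Let $g_{ij}$ be the corresponding conjugate of $a^2_1$. This gives (2).

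\emph{Only direction 1 is not tame.} Then the slices $D_1,D_2,\dots$ in direction 1 are tight. Let $J$ denote a box in the other directions, with sides $m_t\ge2$, and let $D_{i,J}$ be the corresponding part of $D_i$. Put $\beta(m)=\alpha_F(m,2,\dots,2)$. By $(\dagger)$, and by tightness when $m=1$,
\[
\alpha_F(m,m_2,\dots,m_n)=\beta(m)+\sum_{t\ge2}(m_t-2).
\]
Also, $(\dagger)$ gives $D_{m+1,J'}\subset\acl(D_{m+1,J},D_{1,J'})$ for $J'\supset J$. Letting $J'$ grow, we see that both $D_{m+1}$ and $D_{m+1,J}$ have rank $\beta(m+1)-\beta(m)$ over $D_1,\dots,D_m$. These ranks are positive and non-increasing, and the first is 2. If the second is 1, then (1) holds. So we assume that it is 2, that is, $D_1\downarrow_{D_3}D_2$.

Extend $D'_1=D_1$, $D'_2=D_2$ to a Morley sequence $(D'_i)$ over $\acl(D_3)$, and let $F'$ be the array with these slices. The type of this sequence is determined by $\tp(D_1,D_3)$, which is invariant under permutations of the other indices. So $F'$ is an indiscernible array, and it is non-degenerate. Each $D'_{i,J}$ with $i>1$ has rank 2 over $D'_{1,J}$. It also has rank 2 over $D_3$ and the earlier slices. Hence
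\[
\alpha_{F'}=2m_1+m_2+\dots+m_n-n\qquad\text{whenever all }m_t\ge2.
\]
If Lemma \ref{diss} gave $d'>n$, the cubes of $F'$ would have rank at most $n+1$ over $E$. Then $F'$ would be tight over $E$, contradicting $\lambda_1=2$. So $F'$ is dissociated.

Apply Theorem \ref{sym} to $F'$, call the group $H$, and work over $M$. Put $a=a_\one$ and $\ba=(a^t_i)_{t\ge2}$. Let $J\ni\one$ and $L=\{1,\dots,m\}\times J$ with $m\ge2$. By non-degeneracy and exchange, $\ba_J\subset\acl(a,D'_{1,J})$. Since $\lambda_1=2$, we must have $\RM(D'_{i,J}/\ba_J)=2$, so $a^1_i\in\acl(\ba_J,D'_{i,J})$. Thus, over $F'_L\sim o(a_L)$, the tuple $a_L$ is algebraic over $a$, and also over $\ba_J$. This gives
\[
\RM(a/F'_L)=\RM(\ba_J/F'_L)=n.
\]
In particular $\ba_J$ has finite stabilizer. As $\RM(a)=n+1$, we also get $o(a)\sim f'_\one$ and $a\downarrow_{f'_\one}F'$.

The code $o(a^t_1)$ is now algebraic over each entry of a slice, so it lies in $M$. We may therefore take $X_t$ to be a single orbit, of rank $\lambda_t$. Fix $\xi\in X_1(M)$, and let $A$ be the connected component of its stabilizer; it has rank $n-2$. For $i=1,2$ choose $h_i\in H$, independent from $\ba$, with $h_ia^1_i=\xi$. The $H$-orbit of $a_\bi$ is interalgebraic with the $A$-orbit of $h_{i_1}\cdot(a^2_{i_2},\dots,a^n_{i_n})$. After dividing $H$ by the finite kernel of its action on $X_2\times\dots\times X_n$, we have (3) for the slices $D_1$ and $D_2$.

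Finally, return to the empty base. We have shown that $M\ba\downarrow_{D_1}D_2$. Moving all these data over $\acl(D_1D_2)$, we may assume that $M\ba\downarrow_{D_1}F$. Then $M\downarrow F$, and every $D_i$ with $i>2$ is conjugate to $D_2$ over $M\ba$. Take for $h_i$ the corresponding conjugate of $h_2$.
\end{proof}

\section{Application}

Now let $T$ be the theory of algebraically closed fields, with $k$ named. Definable groups are algebraic, and infinite definable fields are definably isomorphic to the ambient field \cite[Chapter 4]{Poizat}. For non-degenerate $P$, take independent transcendentals $x^t_i$ and put $F_P=(P(x_\bi))$. This array is indiscernible, non-degenerate and dissociated, and its cubes have rank $\dim A_P$.

Once degrees are fixed, the conclusions of Theorems \ref{A} and \ref{B} are first-order statements about the coefficients of $P$. So it suffices to prove them over an algebraically closed extension of $k$. The next lemma passes from arrays back to functions.

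\begin{lem}\label{transfer}
Split the variables into tuples $\bar x^1,\dots,\bar x^l$, and let $\bar x^s_i$ be the $i$-th copy of $\bar x^s$. Suppose that $M\downarrow F_P$, that $\Phi$ is an $M$-definable map, and that there are tuples $h^s_i$ with
\[
P(\bar x^1_{i_1},\dots,\bar x^l_{i_l})\in\acl\big(M,\Phi(h^1_{i_1},\dots,h^l_{i_l})\big)
\]
for all indices. Then, over some algebraically closed $k'\supset M$, there are algebraic functions $h^s(\bar x^s)$ such that $P$ is algebraic over $k'(\Phi(h^1,\dots,h^l))$.
\end{lem}
\begin{proof}
Moving the data over $F_P$, we may assume that $M$ is independent from all the $x^t_i$. Choose $k'$, algebraically closed and of finite transcendence degree over $M$, and infinite sets $I_s\subset\N$, so as to minimize $\sum_s\max_{i\in I_s}\RM(\bar x^s_ih^s_i/k')$. By minimality, any finite tuple is independent over $k'$ from $\bar x^s_ih^s_i$ for almost all $i\in I_s$. Also, almost all $\bar x^s_i$ are generic over $k'$.

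We can thus pick one index for each $s$ so that the pairs $(\bar x^s,h^s)$ are independent over $k'$, with $\bar x^s$ generic. The type of $h^s$ over $k'(\bar x^s)^{\rm alg}$ and the other pairs is finitely satisfiable in $k'(\bar x^s)^{\rm alg}$. So we may replace the $h^s$, one at a time, by points of these fields, while preserving a formula that witnesses the algebraicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Lemmas \ref{basic} and \ref{forms} give the inequality, and equality for the listed functions. Assume that $\dim A_P=n+1$. By Theorem \ref{main} and Lemma \ref{transfer}, after extending $k$ we have $P\sim R(u_1,\dots,u_n)$, where $R$ is a form and $u_t$ is a non-constant algebraic function of $x_t$. In a field form $A=\mathbb G_m$ and the $\theta_j$ are power maps, so $R$ is as in (2).

\emph{Making the $u_t$ rational.} As in \cite[Section 6]{Levi}, we compare conjugates. Subscripts on $P$ and $R$ denote partial derivatives. Let $\sigma$ be an automorphism of $k(x_t)^{\rm alg}$ over $k(x_t)$, extended so as to fix $k(x_s)^{\rm alg}$ for all $s\ne t$. Since $dP$ is proportional to $dR(u)$, the automorphism $\sigma$ fixes $R_s(u)/R_{s'}(u)$ whenever $s,s'\ne t$. This ratio has degree one in $u_t$ in the following situations:
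\begin{itemize}
\item in the twisted form, when $s,s'$ have different slopes;
\item in the cross-ratio, when $\{s,s'\}$ is $\{1,2\}$ or $\{3,4\}$;
\item in the field form, when $s$ lies in the part of $t$ and $s'$ does not.
\end{itemize}
In these situations $\sigma u_t=u_t$, so $u_t$ is rational.

There remain the group form and the singleton parts of the field form. Here $u_t$ takes values in a one-dimensional group $A$, with invariant differential $\omega$. As $\sigma$ fixes $P_t/P_s$, it fixes $u_t^*\omega$. So the conjugates of $u_t$ differ by constants. Summing them in $A$ shows that a positive multiple of $u_t$ is a rational map $\PP^1\dashrightarrow A$. In particular $A$ is not an elliptic curve. Replacing $R(u)$ by a multiple or a power, we obtain $P\sim R(r)$ with rational $r_t$ and with $R$ as in (1)--(4).

\emph{Finding $Q$.} By the L\"uroth--Gordan theorem, the algebraic closure of $k(P)$ in $k(x_1,\dots,x_n)$ is a field $k(\bar P)$. Write $P=Q(\bar P)$ and $R(r)=\varphi(\bar P)$. We use the following observation.

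\smallskip
$(\ddagger)$ \emph{Suppose that setting $x_s=b\in\PP^1(k)$ makes $R$ a constant $c$. In (1), $b=c=\infty$. In (2), $c\in\{0,\infty\}$. In (3), $b=\infty$ and $c=[p_s:q_s]$. In (4) this never happens.}
\smallskip

Regard $R(r)$ as a function of $x_s$ over the algebraic closure of the field of the other variables. Each critical value of $\varphi$ lies in $\PP^1(k)$ and is a critical value of this function. The critical values of this function are the values of $R$ at the critical values of $r_s$, together with possibly $0$ and $\infty$ in case (2). By $(\ddagger)$, in cases (1), (3) and (4) the map $\varphi$ has at most one critical value. So it has degree one, and we are done.

In case (2), $\varphi$ is ramified only over $0$ and $\infty$, so we may assume $R(r)=\bar P^m$. The factors of $R(r)$ are in disjoint sets of variables, so each is an $m$-th power. If $|S_j|\ge2$ and $s\in S_j$, then $\sum_{S_j}r_t$ has a simple zero at a finite value of $x_s$, so $m\mid e_j$. Hence $\bar P$ is itself of shape (2).

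\emph{Polynomials.} Let $P$ be a polynomial and let $c$ be a pole of $Q$. As a function of $x_s$, $R(r)$ takes the value $c$ at $x_s=\infty$ and nowhere else. This holds for every $s$. So $c$ is the only pole of $Q$, and $(\ddagger)$ excludes (3) and (4). After inverting $R$ in case (2) if necessary, $c=\infty$. Then $Q$ and $R(r)$ are polynomials. In case (1) it follows that each $r_t$ is a polynomial. In case (2), absorb the exponent of each singleton part into its $r_t$. For the other parts, the zero found above forces $e_j>0$. Again all the $r_t$ are polynomials.
\end{proof}

Levi calls $P(x,y,z)$ \emph{2-decomposed} if it is a rational function of $h(x,y)+h'(x,z)$ or of $h(x,y)h'(x,z)$, for some rational $h,h'$, and likewise with $y$ and with $z$ as the shared variable. All faces of $F_P$ then have rank 3. So Lemma \ref{basic} and Theorem \ref{A} confirm the answer expected in \cite[Problem 6.10]{Levi}.

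\begin{cor}
After permuting the variables, a non-degenerate 2-decomposed polynomial equals $Q(r_1+r_2+r_3)$, $Q(r_1r_2r_3)$ or $Q(r_1(r_2+r_3)^e)$, where $Q,r_1(x),r_2(y),r_3(z)$ are polynomials and $e\ge1$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Each family has a constraint.} Take two independent copies of each variable, with conjugate copies of the algebraic functions. In (1), the eight values are algebraic over four of them and $w'*w^{-1}$. In (2) and (3), they are algebraic over invariants of a free action of $G$ on a variety of dimension 6.

In (4)--(6), the coefficients at each value of $x$ lie on a fixed surface. So the data form a point of an 8-dimensional variety. The eight expressions are invariant under a group for which this point has a 3-dimensional orbit:
\begin{align*}
(4)\quad&(v,p,w,q)\mapsto(c^bv+\sigma,\ c^bp-\sigma,\ c^{-a}w+\tau,\ c^{-a}q-\tau),\\
(5)\quad&(v,w,p,q)\mapsto(c^a(v+\sigma),\ c^b(w+\tau),\ p/c,\ q-p^a\sigma-p^b\tau).
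\end{align*}
For (6), consider the functions $(pvw+q(v+w)+r)/(v-w)$ on $\PP^1\times\PP^1$. They are the symmetric bilinear forms divided by the determinant. So they form a copy $W$ of the adjoint representation of $\PGL_2$, with invariant $q^2-pr$, and the group is $\PGL_2$. In every case \eqref{orb} bounds the rank by 5.

\emph{The list is complete.} If $\dim A_P=4$, use Theorem \ref{A}. Sums and products belong to (1). The twisted form is $(u+v)/(u+w)$ in suitable coordinates, and belongs to (3). If $\dim A_P=5$, we go through the cases of Theorem \ref{next}, each time concluding with Lemma \ref{transfer}.

In the first case, Theorems \ref{sym} and \ref{alld} give a one-dimensional group $G$, with $\RM(o(a_\bi)/M)=2$. Each coordinate of $a_\bi$ is either fixed by $G$ or moves in a quotient of $G$ by a finite subgroup. Map the moving coordinates to a common such quotient. Then $o(a_\bi)$ is interalgebraic with the fixed coordinates together with the differences of the moving ones. By non-degeneracy at least two coordinates move. This gives (2) or (3).

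In the second case the form has two variables, so it is a group form. This gives (1).

In the third case, a 3-dimensional group $H$ acts faithfully on $X_2\times X_3$, inducing groups $H_2,H_3$ on the factors, and $\dim A=1$. The group $A$ acts non-trivially on both factors, since otherwise the entries of some line would all be interalgebraic. If $\Theta$ is a non-constant $A$-invariant rational function, then $f_\bi\sim\Theta(h_{i_1}\cdot(a^2_{i_2},a^3_{i_3}))$. By Fact \ref{act} there are three possibilities.

\emph{(a) One of $H_2,H_3$ is $\PGL_2$.} Then $H$ is isogenous to $\PGL_2$, so both are $\PGL_2$ and both kernels are the centre of $H$. Thus $H=\PGL_2$, acting diagonally on $\PP^1\times\PP^1$. The group $A$ fixes its Lie algebra pointwise, so it fixes a non-zero $\Theta\in W$. The functions $\Theta\circ h$ lie in $W$ and have the same value of $q^2-pr$. This gives (6).

\emph{(b) Both are affine.} The kernel of the action on either factor is a one-dimensional normal subgroup of the other affine group, so it contains its translations. Hence $H$ consists of the maps $(v,w)\mapsto(c^av+\sigma,c^bw+\tau)$, for fixed non-zero integers $a,b$. If $A$ is a torus, it fixes a point $(v_0,w_0)$, and $\Theta=(v-v_0)^b(w-w_0)^{-a}$ gives (4). Otherwise $A$ is a line of translations. After rescaling $v$ and $w$, the function $\Theta=v+w$ gives (5).

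\emph{(c) One of them, say $H_3$, is abelian.} Then $H_2$ is affine and $H=H_2\times H_3$. Let $U$ be the cofinite $A$-orbit in $X_2$. The central subgroup $H_3$ permutes the $A$-orbits in $U\times X_3$ transitively. So these orbits form a quotient $G$ of $H_3$ by a finite subgroup. Under this identification the orbit of $h\cdot(v,w)$ is $\gamma(h,v)*\bar w$, where $\gamma$ is definable and $\bar w$ is the image of $w$ in $G$. This gives (1).
\end{proof}

For general $n$, Theorems \ref{sym} and \ref{alld} apply to every non-degenerate rational function. We can say exactly how large a grid is needed to detect the group.

\begin{prop}\label{grid}
For every non-degenerate $P$ there is $d\in\{0,\dots,n-1\}$ such that $\alpha_{F_P}=\sum m_t-d$ whenever all $m_t\ge n-d$. In particular, the group of Theorem \ref{sym} is non-trivial if and only if $\alpha_{F_P}(n,\dots,n)<n^2$. No smaller side suffices: for $P=x^n+\sum_{j=1}^{n-1}x^jy_j$ we have $d=0$, but $\alpha_{F_P}(m,\dots,m)=nm-(n-m)$ for $m\le n$.
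\end{prop}
\begin{proof}
Put $\delta_m=nm-\alpha_{F_P}(m,\dots,m)\ge0$. Then $\delta_1=n-1$, and $\delta_{m+1}\le\delta_m$ by Lemma \ref{basic}(1). Suppose $\delta_{m+1}=\delta_m$. Then the box of side $m+1$ is algebraic over the box of side $m$ and the axes. By indiscernibility the same holds for every box containing the box of side $m$, so $\alpha_{F_P}=\sum m_t-\delta_m$ whenever all $m_t\ge m$. Thus $\delta_m$ decreases strictly until it reaches its limit $d$, which happens at some $m\le n-d$.

In the example, put $\tau_i=x_i/x_1$, $Y_{j,l}=x_1^jy_{j,l}$ and $Y=x_1^n$. The entries are $Y\tau_i^n+\sum_jY_{j,l_j}\tau_i^j$. For $m\ge2$ they generate the same field as the $n(m-1)$ independent elements $\tau_i$ and $Y_{j,l}-Y_{j,1}$ $(i,l>1)$, together with $m$ linear forms in $Y_{1,1},\dots,Y_{n-1,1},Y$. The matrix $(\tau_i^j)$ of these forms has rank $\min(m,n)$, which gives the stated value.
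\end{proof}

For $n\ge4$, the results above do not reach all functions with an algebraic constraint. The remaining range is left open.

\begin{problem}
Describe the non-degenerate rational functions of $n\ge4$ variables with $d=0$ and $n+3\le\dim A_P\le2n-1$.
\end{problem}

\begin{thebibliography}{9}
\bibitem{Tao} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, arXiv:1211.2894.
\bibitem{Levi} E. Levi, \emph{Indiscernible arrays and rational functions with algebraic constraint}, arXiv:1506.07489.
\bibitem{HZ} E. Hrushovski and B. Zilber, \emph{Zariski geometries}, J. Amer. Math. Soc. 9 (1996), 1--56.
\bibitem{RS} O. E. Raz and Z. Shem-Tov, \emph{Expanding polynomials: a generalization of the Elekes--R\'onyai theorem to $d$ variables}, Combinatorica 40 (2020), 721--748.
\bibitem{CPS} A. Chernikov, Y. Peterzil and S. Starchenko, \emph{Model-theoretic Elekes--Szab\'o for stable and o-minimal hypergraphs}, arXiv:2104.02235.
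\bibitem{Mik} G. G. Mikhailichenko, \emph{Phenomenological and group symmetries in the geometry of two sets (theory of physical structures)}, Dokl. Akad. Nauk SSSR 284 (1985), 39--43.
\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Clarendon Press, Oxford, 1996.
\bibitem{Poizat} B. Poizat, \emph{Stable Groups}, American Mathematical Society, Providence, 2001.
\end{thebibliography}

\end{document}
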